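# A short proof that the contiguous art gallery problem is in P

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contiguous art gallery problem asks for the fewest arcs that cover the boundary of a simple polygon, each arc entirely visible from one point of the polygon. We give a short, self-contained proof that it can be solved in polynomial time on a Turing machine. The proof consists of four elementary lemmas. It uses no shortest paths, piecewise function compositions, algebraic numbers or general-position assumptions.

## 1. The theorem and its history

Let $P$ be a simple polygon with $n$ vertices, regarded as a closed region. A point $g$ *sees* $p$ if the segment $gp$ lies in $P$. A *chain* is a closed arc of $\partial P$. A *guard* of a chain is a point that sees all of it. Let $k$ be the least number of chains, each having a guard, that cover $\partial P$.

**Theorem.** *Given a simple polygon with rational vertices, a cover of its boundary by $k$ chains, with a guard for each, can be computed in polynomial time on a Turing machine. In particular, the contiguous art gallery problem is in* P.

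### Previous proofs

Shermer posed the problem at CCCG 2024. Three independent solutions appeared in December 2024 and were later merged [4].

- Robson, Spalding-Jamieson and Zheng [1, Theorem 1] construct the greedy step as a piecewise fractional-linear function and compose it with itself.
- Biniaz, Maheshwari, Mitchell, Odak, Polishchuk and Shermer [2] run the greedy algorithm from polynomially many starting points.
- Merrild, Rysgaard, Schou and Svenning [3] run it for polynomially many laps.

The simplest previous proof I know is by de Berg, Conradi, van der Hoog and Staals [5]. Their algorithm uses $O(kn^2\log^2 n)$ arithmetic operations. Apart from its data structures, that proof classifies guards as good or bad by four conditions. It relocates good guards with four lemmas and an auxiliary proposition, and bad guards with a fifth lemma based on shortest paths. It then finds a set of starting points. Membership in P also requires a bound on bit lengths.

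De Berg, Conradi, van der Hoog and Rotenberg [6] reach the optimal real-RAM time $\Theta(n\log n)$ by a much longer argument.

### What is new

The theorem is known, and the contribution is the proof. As in [2, 5], we run the greedy algorithm from polynomially many starts. The simplifications are these.

1. **The greedy step needs no classification of guards.** Lemma 2 handles all guards at once. Choosing a corner on the correct side of a sight line is an idea from [2, Lemma 4], where it is applied to an iterated intersection of visibility polygons. We show that one triangle, clipped by half-planes, suffices. The tool is Lemma 1, which extends the classical description of a polygon's kernel to self-intersecting curves.

2. **One test replaces the four conditions of [5].** We ask only whether a guard lies in the convex hull of its chain. Lemmas 3 and 4 keep two ideas of [5]: moving a guard to a crossing of edge lines, and examining the guard responsible for a blocking vertex. Our starting set includes the ends of all degenerate sight lines, so these need no separate analysis.

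3. **The bit bound is one formula**, read off from Lemma 2. The underlying fractional-linear behaviour was observed in [1].

The algorithm is brute force and slower than those of [5, 6]. The separation and carving problems also treated in [1], and polygons with holes, are not considered here. No result of [1–6] is used below.

## 2. Notation

Delete vertices of angle $\pi$, and direct $\partial P$ counterclockwise. Parametrize $\partial P$ by $\mathbb R$ with period $n$ and with the vertices at the integers. We identify parameters with points and write chains as $[u,v]$, where $u<v\le u+n$.

A point is *left of* a directed segment if it lies in the closed half-plane to the left of the segment's line. A segment of length zero imposes no condition. Two lines or segments *cross* if they meet and are not parallel. An *edge line* is a line containing an edge of $P$.

The *edges of a chain* $C$ are the edges of $P$ that overlap $C$ in positive length. Let $K(C)$ be the convex set of points left of all these edges. Every guard of $C$ lies in $K(C)$.

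We use the following finite sets.

- $A$ is the set of crossings of two edge lines. It contains the vertices of $P$.
- For $u\in\partial P$, the set $A(u)$ consists of $A$ and all crossings of an edge line with a line through $u$ and a vertex. It contains $u$.
- The *shadows* of a point $c$ are the vertices of $P$ and all crossings of an edge with a line through $c$ and a vertex.
- $S$ is the set of all shadows of points of $A$.

Thus $|A(u)|=O(n^2)$, each point has $O(n^2)$ shadows, and $|S|=O(n^4)$.

Since $P$ is closed, the set visible from a point is closed. So if $g$ guards some chain starting at $u$, there is a largest $v\le u+n$ such that $g$ guards $[u,v]$. Call it the *reach* of $g$ from $u$.

We need two standard facts.

**(F1)** *If $u\in\partial P$ sees $g$, then $u$ sees all of a triangle or segment $T\ni g$ whose corners are in $A(u)$ and whose sides lie on edge lines or on lines through $u$ and a vertex.*

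Indeed, the rays from $u$ through the vertices cut the plane into open sectors. The visible part of a sector is empty or is the triangle cut off by the nearest edge. The visible part of a ray is $\{u\}$ or a segment ending where an edge crosses the ray.

**(F2)** *Suppose the reach $v$ of $g$ from $u$ is less than $u+n$ and is not a vertex. Then the line $gv$ crosses the edge containing $v$, and the open segment $gv$ contains a vertex. Hence every reach less than $u+n$ is a shadow of $g$.*

Indeed, if $g$ were on the line of that edge, it would see the whole edge. If the open segment $gv$ contained no vertex, it would lie in the interior of $P$. We could then turn it slightly about $g$ and see past $v$.

## 3. Moving a guard

**Lemma 1.** *Let $\Gamma$ be a closed directed polygonal curve in $P$, possibly self-intersecting, and let $c$ be left of every side of $\Gamma$. If $c$ lies on $\Gamma$, or if $\Gamma$ is not contained in a line, then $c$ sees all of $\Gamma$.*

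*Proof.* Join $c$ to each side of $\Gamma$. The resulting triangles are counterclockwise or flat, and their directed boundaries sum to $\Gamma$. So for a point $q$ on none of these boundaries, the winding number of $\Gamma$ about $q$ is the number of triangles containing $q$. This number is zero for $q\notin P$, because the complement of $P$ is connected and unbounded. The complement is also open, so every non-flat triangle lies in $P$.

Thus $c$ sees every side whose line misses $c$. A side whose line contains $c$ is visible as soon as one of its points is. Visibility therefore propagates around $\Gamma$, and we need only one visible point. If $c\in\Gamma$, take $c$. Otherwise take two consecutive non-collinear sides. Their common corner is not $c$, so one of their lines misses $c$. ∎

**Lemma 2.** *If a chain $C=[u,v]$ has a guard, then it has one in $A(u)$.*

*Proof.* Let $g$ be a guard, and take $T\ni g$ from (F1). The set $T\cap K(C)$ is a convex polygon, possibly degenerate, with all its corners in $A(u)$. It contains $g$, so one of its corners $c$ is left of $v\to g$. Consider the closed curve
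$$c\to u\xrightarrow{\ C\ }v\to g\to c .$$
It lies in $P$, since $u$ sees $c$, $g$ sees $v$, and $gc\subseteq T\subseteq P$. The point $c$ lies on the curve and is left of each of its sides. By Lemma 1, $c$ sees $C$. ∎

**Lemma 3.** *If a chain $C=[u,v]$ has a guard $g\notin\operatorname{conv}C$, then it has a guard in $A$.*

*Proof.* If $C$ lies in one edge, take an endpoint of that edge. Otherwise every edge of $C$ has an endpoint in the relative interior of $C$. Call such vertices *inner*.

The chain lies in an open half-plane bounded by a line through $g$. Since $g\in K(C)$, the direction from $g$ turns weakly counterclockwise along $C$. Hence $C$ lies in the convex wedge $Z$ of points left of both $g\to u$ and $v\to g$.

Move a point from $g$ in two straight stages, either of which may have length zero.

1. Move toward an inner vertex, stopping as soon as the point is on the line $\ell$ of some edge $e$ of $C$.
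2. Move along $\ell$ toward an inner endpoint of $e$, stopping as soon as the point is also on the line $\ell'\ne\ell$ of another edge of $C$.

Each stage stops at its target vertex at the latest. The point stays in $K(C)$ by the stopping rule, and in $Z$ by convexity. So it ends at some $c\in A\cap K(C)\cap Z$. Apply Lemma 1 to $c$ and the curve $g\to u\xrightarrow{C}v\to g$, which is not contained in a line. ∎

## 4. Where to start

Call $x_0<x_1<\dots<x_k=x_0+n$ an *optimal partition*, with *breakpoints* $x_i$, if every chain $[x_i,x_{i+1}]$ has a guard. Trimming the overlaps of a minimum cover gives one.

**Lemma 4.** *Some optimal partition has a breakpoint in $S$.*

*Proof.* Suppose not. Then no breakpoint of an optimal partition is a vertex. Also $k\ge2$, since for $k=1$ any point can be the breakpoint.

Let $g$ be any guard of any chain $[u,v]$ of an optimal partition. Push $v$ forward to the reach of $g$ from $u$. It stops before the next breakpoint, since otherwise two chains could be merged. So we get another optimal partition, and by (F2) its new breakpoint is a shadow of $g$. Hence $g\notin A$. With Lemma 3, this gives:

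> $(*)$ In an optimal partition, every guard of a chain lies in the convex hull of that chain and is not a vertex.

Fix an optimal partition with a chain $C=[u,v]$ and a guard $g$ of $C$ whose reach from $u$ is $v$. By (F2), the line $L=gv$ crosses the edge containing $v$, and the open segment $gv$ contains a vertex $r$. Let $C'$ be the chain of the partition containing $r$, and let $h$ be a guard of $C'$. We show that $g$ and $h$ cannot both satisfy $(*)$.

*The cut.* Since $v\notin S$, the only vertex on $L$ is $r$. At every other point of $L\cap\partial P$, the line passes between the interior and the exterior of $P$. So the component of $L\cap P$ containing $gv$ is a segment $av$ that meets $\partial P$ exactly in $a,r,v$, in this order.

Draw $L$ horizontally. The exterior wedge of $P$ at $r$, including its two sides, meets $L$ only at $r$. Say it lies below $L$. Let $\alpha$ be the arc of $\partial P$ between $a$ and $v$ that avoids $r$. The chords $ar$ and $rv$ cut $P$ into three polygons. One of them, $D$, is bounded by $\alpha$ and $av$, and adjoins $av$ from above.

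*The guard $h$ lies in $D$, strictly above $L$.* Since $r$ is not a breakpoint, any guard of $C'$ is left of both edges at $r$. It therefore lies in the wedge opposite the exterior wedge. It is not $r$, by $(*)$, so it is strictly above $L$. In particular, the segment $rh$ enters $D$ and never returns to $L$, so $h\in D$. Also, $g\in L$ is not a guard of $C'$. Hence $C\ne C'$ and $r\notin C$.

*The chain $C$ contains $\alpha$.* Every point of $C\cap L$ is visible from $g$, so $C\cap L\subseteq\{a,v\}$. If $a\notin C$, then $C\setminus\{v\}$ lies strictly on one side of $L$. Then $L\cap\operatorname{conv}C=\{v\}$, contrary to $(*)$ for $g$. So $C$ contains $a$ and $v$ but not $r$, and therefore contains $\alpha$.

It follows that $C'$ avoids the relative interior of $\alpha$, so it lies in the other two polygons. Every sight line from $h\in D$ to a point of $C'$ must therefore meet $av$. Since $h$ is strictly above $L$, all of $C'$ lies on or below $L$. Thus $h\notin\operatorname{conv}C'$, contrary to $(*)$. ∎

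## 5. Proof of the theorem

**One step.** Let $\operatorname{next}(u)$ be the largest $v\le u+n$ such that $[u,v]$ has a guard. By Lemma 2, it exists and is the reach of some $c\in A(u)$. By (F2), it is $u+n$ or a shadow of $c$. So we can find it, together with a guard, by testing $O(n^4)$ pairs $(c,v)$.

Lemma 1, applied to the curve $c\to u\xrightarrow{[u,v]}v\to c$, supplies the test: $c$ guards $[u,v]$ if and only if $c\in K([u,v])$ and $c$ sees both $u$ and $v$. To decide whether a segment lies in $P$, cut it wherever an edge line crosses it, and test the midpoint of each piece for membership in $P$.

**The algorithm.** For each $s\in S$, put $y_0=s$ and compute $y_{i+1}=\operatorname{next}(y_i)$ until $y_m\ge s+n$. Output the chains $[y_i,y_{i+1}]$ and their guards from a run with the least $m$.

Every run covers $\partial P$. Each step reaches at least the next vertex, so $m\le n+1$. The total number of arithmetic operations is therefore polynomial in $n$.

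**Optimality.** By Lemma 4, some run starts at a breakpoint $x_0$ of an optimal partition $x_0<\dots<x_k$. In that run, $y_i\ge x_i$ by induction. Indeed, if $y_i\ge x_i$, then either $y_i\ge x_{i+1}$ already, or $[y_i,x_{i+1}]$ is part of $[x_i,x_{i+1}]$ and so has a guard. In both cases $y_{i+1}\ge x_{i+1}$. The run thus stops within $k$ steps.

**Bit length.** Clear denominators, so that the vertex coordinates are integers of at most $B$ bits, with $B$ polynomial in the input length. Represent points and lines by homogeneous integer vectors. The line through two points and the crossing of two lines are then both cross products. Edge lines and the points of $A$ and $S$ have $O(B)$ bits.

In a step from $u$, each candidate guard $c$ is in $A$ or has the first form below. Each candidate endpoint $v$ is the point $u$, is a vertex, or has the second form:
$$c=(u\times w)\times\ell,\qquad v=(c\times w')\times\ell' .$$
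Here $w,w'$ are vertices and $\ell,\ell'$ are edge lines. The vector $u$ enters at most once, and every other factor has $O(B)$ bits. So a step adds only $O(B)$ bits, and all candidates in a run have $O(nB)$ bits.

Every number used in a test comes from these candidates and the vertices by a constant number of arithmetic operations. Hence the algorithm runs in polynomial time on a Turing machine. ∎
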